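\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{looptheorem}{Loop theorem}
\newtheorem*{waldhausen}{Waldhausen's theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sk}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ric}{Ric}

\title[A short proof of unknottedness]{A short proof of the unknottedness of\\ free boundary minimal surfaces and self-shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chu and Franz showed that the genus and the boundary graph determine the smooth isotopy class of a free boundary minimal surface in a compact three-manifold with nonnegative Ricci curvature and strictly convex boundary. They proved the same for self-shrinkers of finite topology in $\R^3$. We give a simpler proof of both theorems. The geometric step is the second variation of one shortest path, with no equality case to examine. The topological step removes one boundary circle at a time, until Waldhausen's theorem for the three-sphere applies.
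\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Sigma$ be a smooth, properly embedded surface in a connected Riemannian three-manifold $M$, and let $H$ be its mean curvature vector. One calls $\Sigma$ a \emph{free boundary minimal surface} if $H=0$ and $\Sigma$ is orthogonal to $\partial M$ along $\partial\Sigma$. A surface in $\R^3$ is a \emph{self-shrinker} if $H=-x^\perp/2$, that is, if it is minimal for the metric $e^{-|x|^2/4}g_{\R^3}$. Two surfaces are \emph{smoothly isotopic} if a smooth path of ambient diffeomorphisms, starting at the identity, carries one onto the other.

The model for all unknottedness results is Lawson's theorem \cite{Law70} that closed embedded minimal surfaces of equal genus in $S^3$ are equivalent. Lawson used an argument of Frankel \cite{Fra66} to show that such a surface bounds two handlebodies, and then applied Waldhausen's theorem \cite{Wal68}.

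For surfaces with boundary or with ends there is a second invariant. A finite family of disjoint circles in a two-sphere determines a tree, with a vertex for each complementary component and an edge for each circle, joining the two components adjacent to it. Chu and Franz \cite{CF24} proved that this tree and the genus are complete invariants in the two settings below. Our purpose is to give a simpler proof of their theorems.

\subsection{Free boundary minimal surfaces}
A compact three-manifold $M$ with nonnegative Ricci curvature and nonempty strictly convex boundary is diffeomorphic to a ball \cite[Theorem~2.11]{FL14}. The \emph{boundary graph} of $\Sigma\subset M$ is the tree determined by $\partial\Sigma\subset\partial M$.

\begin{theorem}[{\cite[Theorem~1.1]{CF24}}]\label{thm:fb}
Let $M$ be a compact Riemannian three-manifold with nonnegative Ricci curvature and nonempty strictly convex boundary. Any two compact, properly embedded free boundary minimal surfaces in $M$ with equal genus and isomorphic boundary graphs are smoothly isotopic.
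\end{theorem}

Earlier results are due to Meeks \cite{Mee81}, for connected boundary and for annuli, and to Choe--Fraser \cite{ChFr18}, who did not discuss boundary graphs.

\subsection{Self-shrinkers}
Let $B_R\subset\R^3$ be the closed ball of radius $R$ about the origin. Wang \cite[Theorem~1.1]{Wan16} showed that every end of a properly embedded self-shrinker $\Sigma$ of finite topology is smoothly asymptotic to a regular cone or to a self-shrinking round cylinder. In particular,
\begin{equation}\label{eq:transverse}
\text{$\Sigma$ is transverse to $\partial B_R$ for all sufficiently large $R$.}
\end{equation}
The tree determined by $\Sigma\cap\partial B_R$ is then independent of large $R$. It is called the \emph{graph at infinity} of $\Sigma$.

\begin{theorem}[{\cite[Theorem~1.2]{CF24}}]\label{thm:shr}
Any two complete, properly embedded self-shrinkers of finite topology in $\R^3$ with equal genus and isomorphic graphs at infinity are smoothly isotopic.
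\end{theorem}

The compact case is due to Mramor--Wang \cite{MW17}, and the case of one or two asymptotically conical ends to Mramor \cite{Mra20a,Mra20b}.

\subsection{Key ideas of the proofs}
We keep the plan of \cite{Law70,CF24}: show that $\pi_1(\Sigma)$ surjects onto the fundamental group of each side, and then classify the surfaces with this property. Both steps are proved directly.

For the first step, Chu and Franz apply a comparison and rigidity theorem of Naff--Zhu \cite[Proposition~25]{NZ24} in the universal cover of a side. For self-shrinkers this involves Bakry--\'Emery curvature of negative dimension. It also leaves an equality case, which they settle by unique continuation and the classification of mean convex self-shrinkers.

We return to Frankel's second variation, and apply it to a shortest path that cannot be deformed into $\Sigma$. The point is to make the inequality \emph{strict}. In the free boundary case we first push $\Sigma$ slightly, so that it becomes strictly mean convex and meets $\partial M$ at an acute angle. Such perturbations are a standard device, and the unperturbed argument is that of \cite{FL14,ChFr18}. For self-shrinkers we measure length by $\int(R^2-|x|^2)^{-1}ds$, and a few lines of Euclidean calculus show that the trace of the second variation is
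\[
\int\frac{8-R^2-|x|^2}{2(R^2-|x|^2)^2}\,ds .
\]
The weight comes from Ilmanen's localized avoidance principle (see \cite[Appendix~C]{CCMS24}) and from \cite{NZ24}, where the radius $2\sqrt2$ was found. In both settings the connectedness of $\Sigma$ follows from the same argument.

For the second step, Chu and Franz quote Frohman's classification up to homeomorphism \cite[Theorem~2.1]{Fro92}. They upgrade it to a smooth isotopy using symmetric model surfaces, smoothing theory and the Smale conjecture. We use none of these. Instead we cut both surfaces along the same half-disc, ending on an \emph{innermost} boundary circle. This removes a boundary circle and preserves surjectivity on both sides, so an induction reduces everything to Waldhausen's theorem. Boundary compression is a standard operation (see \cite{Bac98} for Heegaard surfaces with boundary). The classification itself is Frohman's. We know his paper only through \cite{CF24}, so his proof may have points in common with ours.

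Besides textbook material, the proofs use the loop theorem and Waldhausen's theorem, both stated in Section~\ref{sec:prelim}, and the two facts recalled above in defining the graphs: that $M$ is a ball, and \eqref{eq:transverse}. Theorem~\ref{thm:fb} is proved in Section~\ref{sec:fb} and Theorem~\ref{thm:shr} in Section~\ref{sec:shr}.

\section{Topological preliminaries}\label{sec:prelim}

We work in the smooth category, and freely use isotopy extension, uniqueness of collars and the disc theorem \cite[Chapter~8]{Hir76}. We also need two classical theorems, in their usual smooth forms.

\begin{looptheorem}[{\cite{Sta60}, \cite[Theorem~4.2]{Hem76}}]
Let $W$ be a three-manifold, $F\subset\partial W$ a connected surface, and $N$ a normal subgroup of $\pi_1(F)$. If some loop of $F$ outside $N$ is null-homotopic in $W$, then some simple loop of $F$ outside $N$ bounds a properly embedded disc in $W$.
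\end{looptheorem}

\begin{waldhausen}[{\cite{Wal68}; see \cite[Section~2]{Sch07}}]
Let $F,F'\subset S^3$ be closed, connected, co-oriented surfaces of equal genus, each bounding a handlebody on both sides. Then an orientation preserving diffeomorphism of $S^3$ maps $F$ to $F'$ and respects the co-orientations.
\end{waldhausen}

In this section $B$ is a manifold diffeomorphic to the closed three-ball. Surfaces $\Sigma\subset B$ are nonempty, compact and properly embedded, which includes transversality to $\partial B$. Their boundary may be empty. A \emph{region} of $\Sigma$ is the closure of a component of $B\setminus\Sigma$. Since $B$ is simply connected, every component of $\Sigma$ separates $B$. In particular a connected surface has exactly two regions, its \emph{sides}.

\begin{definition}[cf.\ \cite{Fro92,CF24}]
A surface $\Sigma\subset B$ is a \emph{strong Heegaard splitting} if it is connected and $\pi_1(\Sigma)\to\pi_1(C)$ is onto for both sides $C$.
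\end{definition}

We begin with two known consequences of the loop theorem, and include their proofs.

\begin{lemma}\label{lem:handlebody}
Let $V\subset S^3$ be a compact domain with connected boundary. If $\pi_1(\partial V)\to\pi_1(V)$ is onto, then $V$ is a handlebody.
\end{lemma}

\begin{proof}
We use induction on the genus $g$ of $\partial V$. If $g=0$, then $V$ is a ball by Alexander's theorem. If $g>0$, the map is not an isomorphism, because $H_1(V)$ has rank $g<2g$. So the loop theorem gives a compressing disc $E\subset V$. By surjectivity, $E$ separates $V$ exactly when $\partial E$ separates $\partial V$. Hence cutting along $E$ produces one or two domains $V_i$, with connected boundaries of smaller genus. The surjection $\pi_1(\partial V\cup E)\to\pi_1(V)$ is the free product of the maps $\pi_1(\partial V_i)\to\pi_1(V_i)$ and, if $E$ does not separate, of the identity of $\Z$. Each factor is therefore onto. So the $V_i$ are handlebodies, and so is $V$.
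\end{proof}

\begin{lemma}\label{lem:disc}
Let $\Sigma\subset B$ be a strong Heegaard splitting. Let $a\subset\partial B$ be an embedded arc meeting $\Sigma$ exactly at its endpoints, transversely, and let $C$ be the side containing $a$. Then there is a properly embedded disc $D\subset C$ whose boundary consists of $a$ and an arc in $\Sigma$.
\end{lemma}

\begin{proof}
Thicken $a$ to a rectangle $Q\subset C\cap\partial B$ meeting $\Sigma$ in two opposite edges $e_0,e_1$. Glue two copies of $C$ along $Q$ to obtain a manifold $W$, in which $Q$ is a properly embedded disc. The two copies of $\Sigma$, glued along $e_0\cup e_1$, form a connected surface $F\subset\partial W$. Let $\theta\colon\pi_1(F)\to\Z/2$ count intersections with $e_0$.

By hypothesis, $a$ is homotopic in $C$, with fixed endpoints, to a path in $\Sigma$. The two copies of this path form a loop in $F$ that has $\theta=1$ and is null-homotopic in $W$. The loop theorem with $N=\ker\theta$ gives a properly embedded disc $E\subset W$ with $\partial E$ in the interior of $F$ and $\theta(\partial E)=1$. Choose such a disc transverse to $Q$, so that $E\cap Q$ has as few components as possible.

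There is no circle in $E\cap Q$, since surgery along one that is innermost in $Q$ would remove it without changing $\partial E$. Nor is there an arc with both ends on the same $e_i$. Indeed, an outermost such arc cuts off a half-disc of $Q$. Surgery along this half-disc splits $E$ into two discs with boundary in $F$ and fewer intersections, and one of them has $\theta=1$.

So $E\cap Q$ consists of arcs from $e_0$ to $e_1$, and it is nonempty because $\theta(\partial E)=1$. An arc that is outermost in $E$ cuts off a disc lying in one copy of $C$. The boundary of this disc consists of an arc in $\Sigma$ and an arc crossing $Q$, which we can isotope to $a$.
\end{proof}

The next proposition is the main step of the classification.

\begin{proposition}\label{prop:rel}
Let $\Sigma,\Sigma'\subset B$ be strong Heegaard splittings of equal genus that coincide near $\partial B$. Then some diffeomorphism of $B$, equal to the identity near $\partial B$, maps $\Sigma$ to $\Sigma'$.
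\end{proposition}

\begin{proof}
We use induction on the number $b$ of boundary circles.

\smallskip
\emph{The case $b\le1$.} Identify $B$ with a hemisphere of $S^3$, and let $B^-$ be the opposite hemisphere. If $b=0$, put $F=\Sigma$ and $F'=\Sigma'$, both co-oriented towards $B^-$. If $b=1$, choose the identification so that near $\partial B$ the surfaces agree with a great sphere orthogonal to $\partial B$. Cap them off with the half of this sphere that lies in $B^-$, and co-orient the resulting closed surfaces $F,F'$ in the same way on the cap.

Each side either is unchanged or gains a ball attached along a disc or a sphere, so its fundamental group does not change. By Lemma~\ref{lem:handlebody} and Waldhausen's theorem, a diffeomorphism $f$ of $S^3$ maps $F$ to $F'$, preserving orientation and co-orientation.

Compare $f$ with the inclusion on a ball slightly larger than $B^-$. If $b=0$, these are two equally oriented embeddings of a ball in the same component of $S^3\setminus F'$. If $b=1$, they are two equally oriented and co-oriented embeddings of the standard ball--disc pair in $(S^3,F')$. By the disc theorem they differ by an ambient isotopy preserving $F'$. (Its proof applies to pairs: shrink each embedding to its derivative at the center, and note that the possible centers and derivatives form a connected space.) So we may assume that $f$ is the identity near $B^-$, and then $f|_B$ is the required map.

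\smallskip
\emph{The case $b\ge2$.} Choose an innermost circle $c\subset\partial\Sigma$, that is, one bounding a disc component of $\partial B\setminus\partial\Sigma$. The component on the other side of $c$ has a further boundary circle, since $b\geq 2$. Join $c$ to that circle by an arc $a$ in this component. Lemma~\ref{lem:disc} gives discs $D$ for $\Sigma$ and $D'$ for $\Sigma'$, both meeting $\partial B$ in $a$.

We first arrange that $D=D'$ and that $\Sigma=\Sigma'$ near $D$. Let $K=\{x^2+y^2\le4,\ y\ge0,\ |z|\le1\}$. A neighborhood of $D$ is the image of an embedding $j\colon K\to B$ under which $\partial B$, $\Sigma$ and $D$ correspond respectively to
\[
\{y=0\},\qquad \{x^2+y^2=1\},\qquad \{x^2+y^2\le1,\ z=0\}.
\]
There is a similar embedding $j'$ for $\Sigma'$ and $D'$. As $\Sigma=\Sigma'$ near $\partial B$, we can take $D=D'$ near $a$ and $j=j'$ near $\{y=0\}$. Squeezing $K$ in the $y$-direction into the set where $j=j'$ shows that $j'$ is isotopic to $j$, relative to a neighborhood of $\{y=0\}$. Extend this to an isotopy of $B$ fixed near $\partial B$, and apply it to $\Sigma'$ and $D'$.

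Now remove from $B$ a thin open regular neighborhood of $\partial B\cup D$. What remains is a ball $B_1$, because $D$ collapses onto $a$. The surfaces $\Sigma_1=\Sigma\cap B_1$ and $\Sigma_1'=\Sigma'\cap B_1$ coincide near $\partial B_1$. Up to collars, they are obtained by cutting $\Sigma$ and $\Sigma'$ along an arc joining two different boundary circles. So they are connected, have equal genus, and have $b-1$ boundary circles.

We claim that $\Sigma_1$ is a strong Heegaard splitting of $B_1$. Let $C$ be the side of $\Sigma$ containing $D$, and $C^*$ the other side. Then $C_1=C\cap B_1$ is $C$ cut along $D$, while $C_1^*=C^*\cap B_1$ is a deformation retract of $C^*$. The circle $c$ crosses $D$ exactly once, so van Kampen's theorem gives compatible decompositions
\[
\pi_1(\Sigma)=\pi_1(\Sigma_1)*\sk{c},\qquad \pi_1(C)=\pi_1(C_1)*\sk{c}.
\]
Setting $c=1$ in the surjection $\pi_1(\Sigma)\to\pi_1(C)$ shows that $\pi_1(\Sigma_1)\to\pi_1(C_1)$ is onto. In $C^*$ the circle $c$ is already trivial, because it bounds a disc in $C^*\cap\partial B$. Hence $\pi_1(\Sigma_1)$ also surjects onto $\pi_1(C^*)=\pi_1(C_1^*)$.

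This proves the claim, and the same argument applies to $\Sigma_1'$. By induction, a diffeomorphism of $B_1$ equal to the identity near $\partial B_1$ maps $\Sigma_1$ to $\Sigma_1'$. Extend it to $B$ by the identity.
\end{proof}

\begin{theorem}[cf.\ \cite{Fro92,CF24}]\label{thm:top}
Strong Heegaard splittings $\Sigma,\Sigma'\subset B$ with equal genus and isomorphic boundary graphs are smoothly isotopic.
\end{theorem}

\begin{proof}
Every isomorphism between the trees of two families of circles in $S^2$ is induced by an isotopy of $S^2$. To see this, take the discs corresponding to a leaf and to its image, and delete their boundary circles from the two families. By induction we may assume that the remaining families coincide and that the isomorphism of their trees is the identity. The two discs then lie in the same complementary component, and the disc theorem moves one onto the other within it.

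So, after an isotopy of $B$, we have $\partial\Sigma=\partial\Sigma'$. By uniqueness of collars we may assume that $\Sigma=\Sigma'$ near $\partial B$. Let $f$ be given by Proposition~\ref{prop:rel}. Identify $B$ with the unit ball so that $0\notin\Sigma$, and extend $f$ to $\R^3$ by the identity. As in Alexander's trick, put $f_t(x)=tf(x/t)$ for $0<t\le1$. This map is supported in $\{|x|<t\}$, so $f_\varepsilon$ fixes $\Sigma$ for some small $\varepsilon>0$. Then $f_t\circ f_\varepsilon^{-1}$, for $\varepsilon\le t\le1$, is a smooth isotopy of $B$ that starts at the identity and carries $\Sigma$ to $\Sigma'$.
\end{proof}

We will recognize strong Heegaard splittings by means of paths.

\begin{definition}
Let $C$ be a region of a possibly disconnected surface $\Sigma\subset B$, and let $S=C\cap\Sigma$. A path in $C$ with endpoints on $S$ is \emph{essential} if it is not homotopic in $C$, with fixed endpoints, to a path in $S$.
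\end{definition}

\begin{lemma}\label{lem:paths}
Let $\Sigma$, $C$ and $S$ be as above, and fix a Riemannian metric on $B$.
\begin{enumerate}
\item[(i)] If no region of $\Sigma$ contains an essential path, then $\Sigma$ is a strong Heegaard splitting.
\item[(ii)] There is $\delta>0$ such that any two uniformly $\delta$-close paths in $C$ with endpoints on $S$ are both essential or both inessential. In particular, essential paths have length at least $\delta$.
\item[(iii)] Let $\gamma$ be a shortest essential path in $C$, for any Riemannian metric on $B$ or on its interior. Then $\gamma$ is locally minimizing in $B$, and its short initial and final segments are shortest paths to $S$. If $\gamma$ avoids $\partial B$, then it is a geodesic orthogonal to $S$ at both ends, and its second variation is nonnegative for all variations with endpoints on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
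(i) For every region, the hypothesis implies that $S$ is connected and that $\pi_1(S)\to\pi_1(C)$ is onto. So the two regions adjacent to a component $\Sigma_0$ of $\Sigma$ meet $\Sigma$ only in $\Sigma_0$. Their union is then open and closed in $B$, and hence $\Sigma=\Sigma_0$.

(ii) Both $S$ and $C$ are compact manifolds, possibly with corners. So nearby points of $S$ are joined by short paths in $S$, and nearby paths in $C$ with the same endpoints are homotopic. For the last assertion, compare with a constant path.

(iii) The path $\gamma$ meets $S$ only at its endpoints. Otherwise it would split into two shorter paths, at least one of them essential. By (ii), replacing a short piece of $\gamma$ by another short piece in $C$ keeps it essential, as long as the endpoints stay on $S$. A shortest path from a point of $C$ to $S$ stays in $C$, so the first assertion follows. If $\gamma$ avoids $\partial B$, it is therefore a geodesic orthogonal to $S$. Small smooth variations with endpoints on $S$ then remain in $C$, and they are essential by (ii).
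\end{proof}

\section{Free boundary minimal surfaces have no essential paths}\label{sec:fb}

In view of Theorem~\ref{thm:top}, the free boundary case reduces to the following statement.

\begin{theorem}[cf.\ \cite{ChFr18,CF24}]\label{thm:fbH}
Let $M$ be as in Theorem~\ref{thm:fb}. Every compact, properly embedded free boundary minimal surface $\Sigma\subset M$ is a strong Heegaard splitting.
\end{theorem}

\begin{proof}
We recall Frankel's inequality. Suppose that a unit speed geodesic $\gamma\colon[0,\ell]\to M$ joins two surfaces orthogonally, and has nonnegative second variation among paths joining them. Summing the second variation formula over two parallel orthonormal normal fields gives
\begin{equation}\label{eq:frankel}
\big[\sk{H,\gamma'}\big]_0^\ell\ \ge\ \int_0^\ell\Ric(\gamma',\gamma')\,ds\ \ge\ 0,
\end{equation}
where $H$ is the mean curvature vector of the surface at each end. It follows that $\Sigma$ has no closed component, as observed in \cite{FL14}: a shortest path from such a component to the strictly convex surface $\partial M$ would violate \eqref{eq:frankel}.

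Let $C$ be a region of $\Sigma$ and $S=C\cap\Sigma$. By Lemma~\ref{lem:paths}(i), it suffices to show that $C$ contains no essential path. Let $\nu$ be the unit normal of $S$ pointing into $C$, and $n$ the outward unit normal of $\partial M$.

\smallskip
\emph{Step 1: a perturbation.} Every component of $S$ has boundary, so we can solve $\Delta_S\psi=1$ with $\psi|_{\partial S}=0$. Strict convexity gives $\sk{\nabla_\nu n,\nu}>0$ along $\partial S$. Hence, for a large constant $k$, the function $\varphi=\psi+k$ is positive and satisfies $\partial_n\varphi<\sk{\nabla_\nu n,\nu}\varphi$ on $\partial S$.

By the free boundary condition, $\varphi\nu$ extends to a vector field on $M$ tangent to $\partial M$. Along its flow, the standard variation formulas give, at $t=0$,
\begin{align*}
\partial_t\sk{H,\nu}&=\Delta_S\varphi+\big(|A|^2+\Ric(\nu,\nu)\big)\varphi>0&&\text{on }S,\\
\partial_t\sk{\nu,n}&=-\partial_n\varphi+\sk{\nabla_\nu n,\nu}\varphi>0&&\text{on }\partial S,
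\end{align*}
where $A$ is the second fundamental form of $S$. Both $\sk{H,\nu}$ and $\sk{\nu,n}$ vanish at $t=0$, and diffeomorphisms preserve essential paths. Replacing $C$ and $S$ by their images at a small positive time, we may therefore assume that
\begin{equation}\label{eq:strict}
\sk{H,\nu}>0\ \text{ on }S,\qquad \sk{\nu,n}>0\ \text{ on }\partial S.
\end{equation}

\smallskip
\emph{Step 2: the shortest path.} Suppose that $C$ contains an essential path. By Lemma~\ref{lem:paths}(ii) and the Arzel\`a--Ascoli theorem, there is a shortest one $\gamma\colon[0,\ell]\to C$, of unit speed. It is locally minimizing in $M$ by Lemma~\ref{lem:paths}(iii). Since $\partial M$ is strictly convex, $\gamma$ is a geodesic that can meet $\partial M$ only at its endpoints, and only transversely.

Suppose that $\gamma(0)\in\partial M$, and put $v=\gamma'(0)$. Then $\sk{v,n}<0$ and $\sk{v,\nu}\ge0$. Let $\eta$ be the outward conormal of $S$ at $\gamma(0)$. We have $n=\alpha\nu+\beta\eta$, with $\alpha>0$ by \eqref{eq:strict} and $\beta>0$ by transversality. It follows that $\sk{v,\eta}<0$. So moving $\gamma(0)$ along $S$ in the direction $-\eta$ shortens an initial segment of $\gamma$, contrary to Lemma~\ref{lem:paths}(iii). The same applies to $\gamma(\ell)$.

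Thus $\gamma$ avoids $\partial M$. By Lemma~\ref{lem:paths}(iii), inequality \eqref{eq:frankel} holds, with $\gamma'(0)=\nu$ and $\gamma'(\ell)=-\nu$. But its left-hand side is negative by \eqref{eq:strict}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fb}]
Both surfaces are strong Heegaard splittings of the ball $M$ by Theorem~\ref{thm:fbH}, so Theorem~\ref{thm:top} applies.
\end{proof}

\section{Self-shrinkers have no essential paths}\label{sec:shr}

For self-shrinkers we use the hyperbolic length in a large ball, which keeps minimizing paths away from the boundary sphere. All norms, inner products and derivatives below are Euclidean.

\begin{theorem}[cf.\ \cite{CF24}]\label{thm:shrH}
Let $\Sigma\subset\R^3$ be a complete, properly embedded self-shrinker transverse to $\partial B_R$, where $R\ge2\sqrt2$. Then $\Sigma\cap B_R$ is a strong Heegaard splitting of $B_R$.
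\end{theorem}

\begin{proof}
At a point of $\Sigma$ closest to the origin we have $0\le\Delta_\Sigma|x|^2=4-|x|^2$, so $\Sigma\cap B_R$ is nonempty. By Lemma~\ref{lem:paths}(i), it suffices to rule out essential paths. Suppose that a region $C$ contains one. By Lemma~\ref{lem:paths}(ii), we may take it smooth and disjoint from $\partial B_R$. For paths in the open ball, set
\[
L(\gamma)=\int_\gamma\frac{ds}{u},\qquad u(x)=R^2-|x|^2 .
\]

\emph{Step 1: existence of a minimizer.} Let $\gamma$ be essential with $L(\gamma)\le\Lambda$. Since $|\nabla u|\le2R$, the function $\log u$ varies by at most $2R\Lambda$ along $\gamma$. The Euclidean length of $\gamma$ is at least the constant $\delta$ of Lemma~\ref{lem:paths}(ii), so
\[
\delta\le\Lambda\max_\gamma u\le\Lambda e^{2R\Lambda}\min_\gamma u .
\]
A minimizing sequence of essential paths therefore stays in a compact subset of the open ball. By the Arzel\`a--Ascoli theorem and Lemma~\ref{lem:paths}(ii), some essential path $\gamma$ minimizes $L$.

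Parametrize $\gamma$ by Euclidean arclength $s\in[0,\ell]$, and write $T=\gamma'$ and $u=u(\gamma(s))$. By Lemma~\ref{lem:paths}(iii), $\gamma$ is orthogonal to $\Sigma$ at both ends and satisfies the Euler--Lagrange equation
\begin{equation}\label{eq:EL}
\Big(\frac Tu\Big)'=\frac{2\gamma}{u^2}.
\end{equation}

\emph{Step 2: the second variation.} Let $E$ be a unit normal field along $\gamma$ that is parallel in the normal bundle, and put $w=\sk{\gamma,E}$. By \eqref{eq:EL} we have $\sk{T',E}=2w/u$, so $E'=-(2w/u)T$. For small $t$, the integrand of $L(\gamma+tE)$ is thus
\[
\frac{|T+tE'|}{R^2-|\gamma+tE|^2}=\frac1u\cdot\frac{u-2tw}{u-2tw-t^2}=\frac1u+\frac{t^2}{u^2}+O(t^3).
\]
Since $E$ is tangent to $\Sigma$ at both ends, there is a variation $\gamma_t=\gamma+tE+\frac{t^2}2Z+O(t^3)$ whose endpoints move along geodesics of $\Sigma$. At the endpoints $Z=A(E,E)$, where $A$ is the vector-valued second fundamental form of $\Sigma$. By \eqref{eq:EL}, the field $Z$ contributes only the boundary term of the first variation. Hence Lemma~\ref{lem:paths}(iii) gives
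\[
0\le\frac{d^2}{dt^2}\Big|_{t=0}L(\gamma_t)=\int_0^\ell\frac{2}{u^2}\,ds+\Big[\frac{\sk{A(E,E),T}}u\Big]_0^\ell .
\]

We sum this over an orthonormal pair of such fields. At the endpoints, the self-shrinker equation reads $\sk{H,T}=-\frac12\sk{\gamma,T}$. Moreover, \eqref{eq:EL} gives
\[
\Big(\frac{\sk{\gamma,T}}u\Big)'=\frac1u+\frac{2|\gamma|^2}{u^2}=\frac{R^2+|\gamma|^2}{u^2}.
\]
Therefore
\[
0\le\int_0^\ell\frac4{u^2}\,ds-\frac12\Big[\frac{\sk{\gamma,T}}u\Big]_0^\ell=\int_0^\ell\frac{8-R^2-|\gamma|^2}{2u^2}\,ds .
\]
The last integral is negative, because $R^2\ge8$ and $\gamma$ is not constant. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shr}]
Let $\Sigma,\Sigma'$ be the two self-shrinkers. By \eqref{eq:transverse}, there is $R\ge2\sqrt2$ such that both are transverse to $\partial B_r$ for all $r\ge R-1$. On $\{|x|\ge R-1\}$, choose a vector field $X$ tangent to $\Sigma$ with $X(|x|)=1$. Its flow identifies this set with $\partial B_{R-1}\times[R-1,\infty)$, in such a way that $\Sigma$ becomes a product. Compress $[R-1,\infty)$ onto $[R-1,R)$ by a diffeomorphism equal to the identity near $R-1$. This defines an orientation preserving diffeomorphism
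\[
\Psi\colon\R^3\to\operatorname{int}B_R\qquad\text{with}\qquad\Psi(\Sigma)=\Sigma\cap\operatorname{int}B_R .
\]
Define $\Psi'$ in the same way for $\Sigma'$.

The surfaces $\Sigma\cap B_R$ and $\Sigma'\cap B_R$ thus have equal genus and isomorphic boundary graphs. By Theorems~\ref{thm:shrH} and~\ref{thm:top}, an orientation preserving diffeomorphism $f$ of $B_R$ maps the first to the second. Then $G=(\Psi')^{-1}\circ f\circ\Psi$ is an orientation preserving diffeomorphism of $\R^3$ with $G(\Sigma)=\Sigma'$. Every such diffeomorphism is smoothly isotopic to the identity. Indeed, after a translation $G(0)=0$, the maps $x\mapsto G(tx)/t$ join $G$ smoothly to its derivative at $0$, and $GL^+(3,\R)$ is connected.
\end{proof}

\begin{thebibliography}{CCMS24}

\bibitem[Bac98]{Bac98} D. Bachman, \emph{Heegaard splittings with boundary and almost normal surfaces}, arXiv:math/9806019.

\bibitem[CCMS24]{CCMS24} O. Chodosh, K. Choi, C. Mantoulidis and F. Schulze, \emph{Mean curvature flow with generic initial data}, Invent. Math. \textbf{237} (2024), 121--220.

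\bibitem[ChFr18]{ChFr18} J. Choe and A. Fraser, \emph{Mean curvature in manifolds with Ricci curvature bounded from below}, Comment. Math. Helv. \textbf{93} (2018); arXiv:1605.06602.

\bibitem[CF24]{CF24} S. Chu and G. Franz, \emph{Unknottedness of free boundary minimal surfaces and self-shrinkers}, arXiv:2412.16785.

\bibitem[Fra66]{Fra66} T. Frankel, \emph{On the fundamental group of a compact minimal submanifold}, Ann. of Math. (2) \textbf{83} (1966), 68--73.

\bibitem[FL14]{FL14} A. Fraser and M. Li, \emph{Compactness of the space of embedded minimal surfaces with free boundary in three-manifolds with nonnegative Ricci curvature and convex boundary}, J. Differential Geom. \textbf{96} (2014); arXiv:1204.6127.

\bibitem[Fro92]{Fro92} C. Frohman, paper of 1992 on Heegaard splittings of the three-ball, as cited in \cite[Section~2]{CF24}.

\bibitem[Hem76]{Hem76} J. Hempel, \emph{3-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

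\bibitem[Hir76]{Hir76} M. W. Hirsch, \emph{Differential Topology}, Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem[Law70]{Law70} H. B. Lawson, Jr., \emph{The unknottedness of minimal embeddings}, Invent. Math. \textbf{11} (1970), 183--187.

\bibitem[Mee81]{Mee81} W. H. Meeks III, \emph{The topological uniqueness of minimal surfaces in three dimensional Euclidean space}, Topology \textbf{20} (1981), 389--410.

\bibitem[Mra20a]{Mra20a} A. Mramor, \emph{An unknottedness result for noncompact self shrinkers}, arXiv:2005.01688.

\bibitem[Mra20b]{Mra20b} A. Mramor, \emph{An unknottedness result for self shrinkers with multiple ends}, arXiv:2011.09373.

\bibitem[MW17]{MW17} A. Mramor and S. Wang, \emph{On the topological rigidity of compact self shrinkers in $\R^3$}, arXiv:1708.06581.

\bibitem[NZ24]{NZ24} K. Naff and J. J. Zhu, \emph{Half-space intersection properties for minimal hypersurfaces}, arXiv:2401.09669.

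\bibitem[Sch07]{Sch07} S. Schleimer, \emph{Waldhausen's Theorem}, Geom. Topol. Monogr. \textbf{12} (2007), 299--317.

\bibitem[Sta60]{Sta60} J. Stallings, \emph{On the loop theorem}, Ann. of Math. (2) \textbf{72} (1960), 12--19.

\bibitem[Wal68]{Wal68} F. Waldhausen, \emph{Heegaard-Zerlegungen der 3-Sph\"are}, Topology \textbf{7} (1968), 195--203.

\bibitem[Wan16]{Wan16} L. Wang, \emph{Asymptotic structure of self-shrinkers}, arXiv:1610.04904.

\end{thebibliography}

\end{document}
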